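# Extracting Wilson coefficients from $B^\pm\to\pi^\pm\mu^+\mu^-$ decays without a hadronic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the hadronic model in unbinned analyses of $B^\pm\to\pi^\pm\mu^+\mu^-$ decays can be replaced by a comparison of the two charges. Consider a $q^2$ window that contains a threshold, and in which the singular parts of the two decay amplitudes have a smooth ratio of known modulus. We prove that the two spectra then uniquely determine $|C_{10}|$ and the modulus of the $CP$-odd amplitude. No lineshape, dispersion integral or prediction at spacelike $q^2$ is used. The condition is exact near an isolated two-particle threshold and holds in wider windows up to penguin effects. To the same accuracy, the charmonium region measures one projection of the complex coefficient $C_9$ free of the charm loop, and the $\rho$ region measures another free of the up-quark loop and tree-level weak annihilation. Under a testable condition the solution is stable, with an error that falls as $N^{-1/2}$ up to logarithms. We also give closed-form solutions for broad and narrow resonances and analytic estimates of their precision.

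## 1 Introduction

The interpretation of the tensions in $b\to s\mu^+\mu^-$ decays remains limited by hadronic physics. The latest amplitude analysis of $B^+\to K^+\mu^+\mu^-$ differs from the Standard Model (SM) by between $1.6\sigma$ and $4\sigma$, depending on the local form factors [1]. Non-local contributions can imitate a shift of $C_9$, and their size is disputed [2, 3]. Recent work has examined their anomalous thresholds [4, 5], extended unitarity-bounded parametrisations to subthreshold cuts [6], and asked which couplings remain measurable when general hadronic terms are allowed [7].

The corresponding $b\to d$ transitions test the flavour structure of any explanation, and LHCb has now measured the binned rate and $CP$ asymmetry of $B^\pm\to\pi^\pm\mu^+\mu^-$ [8]. The most complete strategy for this decay is that of Marshall et al. [9]. They propose an unbinned fit with eight Breit–Wigner resonances and two continuum models, tied to the spacelike calculation of Ref. [10] and to measured resonance branching fractions. The resulting Wilson coefficients are conditional on that model, which the authors note is not strictly a dispersion relation. The local form factors give their largest systematic uncertainty.

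Interference with a resonance has long been proposed as a probe of weak phases [11, 12]. Enhanced asymmetries near dilepton resonances were studied in Refs. [13–15], with Breit–Wigner amplitudes and with strong phases that are scanned or taken from other fits. Kamenik, Košnik and Novoa-Brunet [16] combine $CP$-even and $CP$-odd rates. Counting observables at fixed $q^2$, they find that further input is needed to separate local from non-local effects, and they turn to U-spin. In optics, an analytic signal is reconstructed from its intensity in the presence of a reference wave [17].

We build on these ideas, with the $CP$-odd amplitude as a reference wave of unknown strength. Our main result is that this strength and the incoherent $C_{10}$ term are both fixed by the two spectra, for an arbitrary resonant amplitude. To our knowledge this has not been shown before. The extraction of $|C_{10}|$ then needs no calculation of non-local effects. The extraction of $C_9$ needs, in each window, only the contribution of the quark flavour that does not resonate there, together with the weak phase of the resonances.

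Section 2 defines the amplitudes and states our assumptions. Section 3 proves uniqueness and identifies the inputs that remain. Section 4 treats stability and precision, and Section 5 concludes.

## 2 Theoretical Framework

We use the effective theory of Ref. [9] at leading order in QED, with $s=q^2$ and $\lambda_q=V_{qb}V_{qd}^*$. New physics may enter the complex coefficients $C_9$ and $C_{10}$. With right-handed currents, these stand for $C_9+C_9'$ and $C_{10}+C_{10}'$.

Dividing each differential rate by $f_+^2$ and by the known prefactor of its vector term gives

$$
R_\mp(s)=k_\mp(s)+|A_\mp(s)|^2,\qquad k_\mp=w\,|C_{10}|^2, \tag{2.1}
$$

where the subscript is the charge of the $B$ meson and

$$
w=\frac{1}{1-\beta_\mu^2/3}\left[\frac23\beta_\mu^2+\frac{m_\mu^2(M_B^2-M_\pi^2)^2}{s\,M_B^2\,|\mathbf p_\pi|^2}\frac{f_0^2}{f_+^2}\right],\qquad \beta_\mu^2=1-\frac{4m_\mu^2}{s}. \tag{2.2}
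$$

Away from zero recoil, $w\simeq1$. The vector amplitudes are

$$
A_-=C_9+c_7+\sum_{p=u,c}\frac{\lambda_p}{\lambda_t}h_p,\qquad
A_+=C_9^*+c_7+\sum_{p=u,c}\frac{\lambda_p^*}{\lambda_t^*}h_p. \tag{2.3}
$$

Here $c_7=2C_7(m_b+m_d)f_T/[(M_B+M_\pi)f_+]$, and $h_p=-16\pi^2\mathcal H^{(p)}/f_+$ in terms of the non-local form factors of Refs. [9, 10]. The functions $h_p(s)$ are complex and contain only strong phases.

Let $\phi_p=\arg(-\lambda_t/\lambda_p)$, so that $\phi_c=\beta$ and $\phi_u=-\alpha$ are angles of the unitarity triangle. For any complex function $\phi(s)$, define $g$ and $y$ by

$$
e^{i\phi}A_-=g+iy,\qquad e^{-i\phi}A_+=g-iy. \tag{2.4}
$$

We call $y$ the $CP$-odd amplitude. If $p'$ is the flavour other than $p$, the relation $\lambda_{p'}=-\lambda_t-\lambda_p$ gives

$$
y=\sin\phi\,(\mathrm{Re}\,C_9+c_7-h_{p'})+\cos\phi\;\mathrm{Im}\,C_9-\left|\frac{\lambda_p}{\lambda_t}\right|\sin(\phi-\phi_p)\,(h_p-h_{p'}). \tag{2.5}
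$$

For $\phi=\phi_p$, the function $h_p$ drops out of $y$ exactly.

### 2.1 Describing the non-local contributions

Fix an open interval $I$ in the physical region. We use three terms.

- A function on $I$ is *regular* if it extends holomorphically to a complex neighbourhood of $I$. The complex conjugate of a regular function is regular.
- It is *causal* if, around each point of $I$, it is the continuous boundary value of a function holomorphic in an upper half-disc.
- A causal function has a *branch point* at $s_0\in I$ if it has no single-valued meromorphic continuation to a punctured disc around $s_0$.

We assume that $A_\mp$ are causal, which is the usual $s+i0$ prescription. The half-discs may be arbitrarily small. Anomalous thresholds off the real axis and the behaviour at large $|s|$ are therefore irrelevant.

In place of a model we use the following condition.

> **Condition H.** There is a regular function $\phi$ for which $y$ is regular on $I$, and $\zeta\equiv|e^{2i\phi}|$ is known.

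The function $\mathrm{Re}\,\phi$ need not be known, and $g$ may be any causal function. The condition applies in three situations.

**Two-particle thresholds.** Near an isolated $P$-wave threshold $s_0$, such as that of $\pi^+\pi^-$ or $D^0\bar D^0$, two-body unitarity gives a square-root singularity [18],

$$
A_\mp=a_\mp(s)+(s_0-s-i0)^{3/2}\,b_\mp(s), \tag{2.6}
$$

with regular $a_\mp$ and $b_\mp$. The difference between the two sheets is a product of phase space, the electromagnetic form factor of the pair, and the amplitude $T_\mp$ for $B^\mp$ to decay to $\pi^\mp$ and the pair in a $P$ wave. Only the last factor depends on the charge, so $b_+/b_-=T_+/T_-$.

If $b_\mp(s_0)\neq0$, the choice $e^{2i\phi}=b_+/b_-$ cancels the square root in $y$ and leaves it in $g$. Condition H thus holds near $s_0$ with all penguin contributions included. The ratio $\zeta=|T_+/T_-|$ is measurable above threshold in the non-leptonic decay, and its regularity fixes it below.

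**Resonances.** For an isolated pole with residues $r_\mp$ on a regular background, $e^{2i\phi}=r_+/r_-$ removes the pole from $y$. For a narrow state, $\zeta^2$ is the ratio of the $B^+$ and $B^-$ peak yields.

**Extended windows.** Hidden- and open-charm states are produced mainly through $\mathcal O^c_{1,2}$. If their production through the other operators is neglected, along with light-hadron structure at $\sqrt s\gtrsim 2.7$ GeV, then $h_u$ is regular in the *charm window*. Condition H holds there with $\phi=\beta$. Likewise, if penguin production of light vector states is neglected, it holds in the *light window* around the $\rho$ and $\omega$ with $\phi=-\alpha$.

These two statements are approximations. A penguin fraction common to all channels only changes $\phi$, whereas differences between channels violate Condition H. Section 4.1 bounds the effect of a small violation.

## 3 Analysis Setup

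From the two spectra we form

$$
S=\tfrac12(\zeta R_-+\zeta^{-1}R_+),\qquad D=\tfrac12(\zeta R_--\zeta^{-1}R_+), \tag{3.1}
$$

and we define $k_S$ and $k_D$ from $k_\mp$ in the same way. Equation (2.4) gives

$$
S=k_S+|g|^2+|y|^2,\qquad D=k_D+2\,\mathrm{Im}(gy^*). \tag{3.2}
$$

In terms of $Y=|y|^2$ and $G=2gy^*$,

$$
\mathrm{Im}\,G=D-k_D,\qquad |G|^2=4Y(S-k_S-Y). \tag{3.3}
$$

Under Condition H, $Y$ is regular and $G$ is causal.

At a single value of $s$, Eq. (3.3) has more unknowns than equations. As a function of $s$, however, $D$ fixes the singular part of $G$, as in a Kramers–Kronig relation. The same singularity appears in $S$ through $|G|^2/4Y$, and comparing the two fixes $Y$.

### 3.1 Determining the non-local contribution

**Theorem 1.** *Let $(k_\mp,g,y)$ and $(k'_\mp,g',y')$ give the same $S$ and $D$ on $I$, with the same $\zeta$. Suppose that $k_\mp,k'_\mp$ are real and regular, $y,y'$ are regular, and $g,g'$ are causal. If $y\not\equiv0$ and $g$ has a branch point $s_0\in I$, then throughout $I$*

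$$
k'_\mp=k_\mp,\qquad |y'|=|y|,\qquad G'=G. \tag{3.4}
$$

*Proof.* We use the reflection principle in the following form: if $F$ and $F^*$ are both causal, then $F$ is regular. Indeed, reflecting the extension of $F^*$ continues $F$ below the axis, and Morera's theorem joins the two halves. Note also that $G$ has a branch point at $s_0$, because $g=G/2y^*$.

Let $E=G'-G$. This function is causal, and $\mathrm{Im}\,E=k_D-k'_D$ is regular. Hence $E^*=E-2i\,\mathrm{Im}\,E$ is causal, and $E$ is regular.

Let $\Delta=Y-Y'$. Eliminating $S$ between the two copies of Eq. (3.3) gives

$$
Y|G+E|^2-Y'|G|^2=4YY'(k_S-k'_S+\Delta),
$$

which we write as

$$
\Delta\,|G|^2+Y(EG^*+E^*G)=U,\qquad U\equiv4YY'(k_S-k'_S+\Delta)-Y|E|^2. \tag{3.5}
$$

The function $U$ is regular.

Suppose that $\Delta\not\equiv0$. By Eq. (3.5), the causal function $F=\Delta\,G+YE$ obeys

$$
FF^*=\Delta\,U+Y^2|E|^2\equiv V, \tag{3.6}
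$$

with $V$ regular. If $V\equiv0$, then $F\equiv0$. Otherwise, take a small disc around $s_0$ in which $V$ has no zero except possibly $s_0$. The function $V(z)/\overline{F(\bar z)}$ is meromorphic in the lower half-disc. By Eq. (3.6), it joins continuously onto $F$ along the real diameter away from $s_0$.

In either case $F$ continues meromorphically to a punctured disc. So does $G=(F-YE)/\Delta$, which contradicts its branch point. Therefore $\Delta\equiv0$.

Equation (3.5) now says that the conjugate of the causal function $YE^*G$ equals $U-YE^*G$, which is causal. Thus $YE^*G$ is regular. If $E\not\equiv0$, then $G$ is a ratio of regular functions, which is again a contradiction. Hence $E\equiv0$ and $k'_D=k_D$. Finally, $U\equiv0$ gives $k'_S=k_S$. ∎

The spectra therefore determine $|C_{10}|$, as well as $g$ and $y$ up to a common phase. Near a two-particle threshold, this conclusion involves no approximation to the hadronic dynamics.

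The proof does not use the shapes of $k_\mp$ or $y$, which has two further consequences. First, it applies to spectra multiplied by any common, positive, regular function. The ratio

$$
\frac{Y}{k_\mp}=\frac{|y|^2}{w\,|C_{10}|^2} \tag{3.7}
$$

is thus measured without knowing the normalisation or shape of $f_+$, the value of $|\lambda_t|$, or a smooth charge-symmetric efficiency. Second, a regular incoherent background is absorbed into $k_\mp$ and does not bias $Y$.

### 3.2 Choosing the $q^2$ windows

With $\phi=\phi_p$, Eq. (2.5) gives

$$
\begin{aligned}
\text{charm window:}\quad&|y|=\big|\sin\beta\,(\mathrm{Re}\,C_9+c_7-h_u)+\cos\beta\;\mathrm{Im}\,C_9\big|,\\
\text{light window:}\quad&|y|=\big|\sin\alpha\,(\mathrm{Re}\,C_9+c_7-h_c)-\cos\alpha\;\mathrm{Im}\,C_9\big|.
\end{aligned} \tag{3.8}
$$

The first line does not contain $h_c$. It distinguishes a real shift of $C_9$ from a charm loop of any size and shape, including a constant one. Its input is $h_u$ far above the light resonances, where light-quark duality can be used.

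The second line does not contain $h_u$. It therefore avoids the up-quark loop and the large tree-level annihilation amplitude [10, 19]. Its input is $h_c$ far below the charm threshold.

The two projections of $C_9$ are independent, since $\sin(\alpha+\beta)\simeq0.9$. One value of $c_7-h_{p'}$ in each window then fixes the complex $C_9$, up to a twofold ambiguity per window. Penguin effects require $\mathrm{Re}\,\phi$ as an input, and they reintroduce $h_p$ with the small coefficient $\sin(\phi-\phi_p)$ of Eq. (2.5). Table 1 compares these requirements with those of Ref. [9].

| Input | Ref. [9] | Theorem 1 and Eq. (3.8) |
|---|---|---|
| Resonance and continuum shapes | assumed | not used |
| Dispersive model linking to $q^2<0$ | assumed | not used |
| Resonance branching fractions | constrained or fixed | only the charge ratio $\zeta$ |
| Non-local calculation for $\lvert C_{10}\rvert$ | $h_u$ and $h_c$ | none |
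| Non-local calculation for $C_9$ | $h_u$ and $h_c$ at $q^2<0$ | the non-resonating flavour in each window |
| Weak phases of the resonances | free | needed for $C_9$ only |

**Table 1.** Inputs of the two methods.

### 3.3 Inputs that cannot be removed

Causality alone does not determine $|C_{10}|$. Let $R_\mp$ be Hölder continuous on $\bar I$, and take any $c\geq0$ with $cw<R_\mp$ there. By the Plemelj formula, the causal amplitudes

$$
A'_\mp(s)=\exp\left[\frac{1}{2\pi i}\int_I ds'\,\frac{\ln\big(R_\mp(s')-c\,w(s')\big)}{s'-s-i0}\right] \tag{3.9}
$$

reproduce both spectra with $|C_{10}|^2=c$. Condition H removes this degeneracy.

Some hadronic input for $C_9$ is also unavoidable. For real constants $d_u$ and $d_c$, the replacement

$$
h_p\to h_p+d_p,\qquad C_9\to C_9-(d_u\lambda_u+d_c\lambda_c)/\lambda_t \tag{3.10}
$$

leaves Eq. (2.3) unchanged and can produce any complex shift of $C_9$. This is the known reparametrisation invariance [20]. Every method must therefore fix at least one real constant in each $h_p$. Equation (3.8) uses a single complex value of each.

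## 4 Experimental precision and prospects

Uniqueness does not by itself give a useful measurement, because a $P$-wave threshold is a very weak feature of the spectrum. We now show that the precision can come from the resonances instead.

### 4.1 Stability of the solution

Let $J$ be a closed window. Let $k_\mp$ and $y$ depend on parameters $\theta$ in a compact set $\Theta\subset\mathbb R^d$, for example $|C_{10}|^2$ and one projection of $C_9$. We require that these functions be regular in $s$, that they and their $\theta$-derivatives be jointly continuous, and that $y$ not vanish. Different $\theta$ must give different $(k_-,k_+,Y)$, which selects one branch of the twofold ambiguity.

The amplitude $g$ ranges over an infinite-dimensional class $\mathcal G$. It consists of all functions holomorphic in a fixed rectangle above $J$ whose Hölder norm on the closed rectangle is at most $M$. The exponent and $M$ are arbitrary but fixed.

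**Theorem 2.** *Let $(\theta,g)\in\Theta\times\mathcal G$, with a branch point of $g$ inside $J$. Suppose that $\mathrm{Re}\,G$ changes sign at interior points $s_1,\dots,s_d$. Put $t_j=\mathrm{Im}(g/y)$ at $s_j$, and suppose that the vectors*

$$
v_j=\big[\nabla_\theta k_S-t_j\nabla_\theta k_D+(1-t_j^2)\nabla_\theta Y\big]_{s=s_j} \tag{4.1}
$$

*are linearly independent. Let $(\theta_n,g_n)\in\Theta\times\mathcal G$ have spectra $S_n,D_n$ that converge uniformly on $J$ to $S,D$. Let $\epsilon_n$ be the largest value of $|S_n-S|$ and $|D_n-D|$ in fixed neighbourhoods of the $s_j$. Then $\theta_n\to\theta$, $G_n\to G$ uniformly, and*

$$
|v_j\cdot(\theta_n-\theta)|\le\big(1+|t_j|+o(1)\big)\,\epsilon_n. \tag{4.2}
$$

*Proof.* By the Arzelà–Ascoli theorem, $\Theta\times\mathcal G$ is compact under uniform convergence. Every limit point of the sequence reproduces $S$ and $D$. By Theorem 1 it has parameters $\theta$ and the same $G$. This proves the two convergence statements.

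It follows that, for large $n$, $\mathrm{Re}\,G_n$ has zeros $s_{j,n}\to s_j$. Equation (3.3) gives

$$
\Phi\equiv S-k_S-Y-\frac{(D-k_D)^2}{4Y}=\frac{(\mathrm{Re}\,G)^2}{4Y}\ge0, \tag{4.3}
$$

and likewise for $\Phi_n$. Hence $\Phi_n-\Phi$ is non-negative at $s_j$ and non-positive at $s_{j,n}$. It therefore vanishes at a point between them.

Expand the definition of $\Phi$ at that point, where $(D-k_D)/2Y\to t_j$. The result is

$$
0=(S_n-S)-t_j(D_n-D)-v_j\cdot(\theta_n-\theta)+o\big(|\theta_n-\theta|+\epsilon_n\big). \tag{4.4}
$$

Linear independence of the $v_j$ gives $|\theta_n-\theta|=O(\epsilon_n)$. The remainder is then $o(\epsilon_n)$, and Eq. (4.2) follows. ∎

The leading constant in Eq. (4.2) does not depend on $M$ or on the strength of the threshold. The proof also applies to a union of windows, each containing a branch point.

For constant $k$ and $Y$, and $\zeta=1$, two sign changes give asymptotically

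$$
|\delta Y|\le\frac{2+|t_1|+|t_2|}{|t_1^2-t_2^2|}\,\epsilon. \tag{4.5}
$$

A resonance makes $g/y$ trace a circle. A circle that crosses the imaginary axis does so twice, and $t_1^2\ne t_2^2$ unless its centre is real. Since $G$ is itself determined, the hypothesis can be checked on data.

A non-regular term of size $\varepsilon$ in $y$ changes the spectra by $O(\varepsilon)$. Theorem 2 then shows that a small violation of Condition H biases $\theta$ by at most $O(\varepsilon)$. The theorem also controls the statistical cost of leaving $g$ free.

**Corollary.** *In the setting of Theorem 2, let the events be Poisson distributed with densities $NR_\mp$. Suppose that each $s_j$ lies inside a given closed interval on which $g$ is regular. Then there is an estimator with $|\hat\theta-\theta|\le\mathrm{const}\times(\ln N)^2/\sqrt N$, with probability tending to one.*

*Proof.* On each such interval, estimate $R_\mp$ by projecting the events onto the orthonormal Legendre polynomials $P_l$ of degree $l\le m=\lceil(\ln N)^{5/4}\rceil$. Since $R_\mp$ are regular there, the truncation error falls geometrically in $m$ and is $o(N^{-1/2})$.

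Each coefficient has variance $O(1/N)$, uniformly in $l$, and $\sum_{l\le m}P_l^2=O(m^2)$. By the Cauchy–Schwarz inequality, the mean square of the largest fluctuation is $O(m^3/N)=o((\ln N)^4/N)$.

On the whole of $J$, use a histogram with $\lceil N^{1/3}\rceil$ equal bins. Its bias falls as a power of $N$ by Hölder continuity, and its variances sum to $O(N^{-1/3})$. Its largest error is therefore $o(1/\ln N)$ in probability.

Choose any element of $\Theta\times\mathcal G$ whose spectra lie within $1/\ln N$ of the histograms and within $(\ln N)^2/\sqrt N$ of the projections. With probability tending to one, the true amplitude qualifies. Every qualifying element then lies within twice these distances of the truth, and Theorem 2 applies. ∎

### 4.2 Solutions in closed form

For an isolated resonance, write $x=m_V^2-s$ and $\gamma=m_V\Gamma_V$.

**Resolved resonance.** Take $\zeta=1$ and $g=g_0+r/(x-i\gamma)$, with constant $g_0$, $y$ and $k$. In terms of the phase factor $z=(x+i\gamma)/(x-i\gamma)$, we have $G=G_c+bz$ with constant $G_c$ and $b$. Equation (3.3) becomes

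$$
D=D_c+\mathrm{Im}(bz),\qquad S=S_c+\mathrm{Re}(u^*bz), \tag{4.6}
$$

where $D_c=\mathrm{Im}\,G_c$, $u=G_c/2Y$ and $S_c=k+Y+(|G_c|^2+|b|^2)/4Y$.

The spectra are linear in $D_c$, $S_c$, $b$ and $u^*b$. The extended log-likelihood is therefore concave in these coefficients and has no secondary maxima. For $b\neq0$ and $D_c\ne0$, the unique solution is

$$
|y|^2=\frac{D_c}{2\,\mathrm{Im}\,u},\qquad
w|C_{10}|^2=S_c-|y|^2\big(1+|u|^2\big)-\frac{|b|^2}{4|y|^2}. \tag{4.7}
$$

Neither the branching fraction nor the strong phase of the resonance is an input.

**Narrow resonance.** The $J/\psi$ peak is not resolved, but its sidebands are. For $|x|\gg\gamma$, expand

$$
g=\frac rx+g_0+g_1x+\dots,\qquad y=y_0+y_1x+\dots
$$

Choose the common phase so that $r>0$, and write $g_0=g_\parallel+ig_\perp$ and $y_0=y_\parallel+iy_\perp$. Let $S_l$ and $D_l$ now denote the coefficients of $x^l$. Equation (3.2) gives

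$$
S_{-2}=r^2,\qquad S_{-1}=2rg_\parallel,\qquad D_{-1}=-2ry_\perp. \tag{4.8}
$$

At the next order,

$$
\begin{aligned}
P&\equiv g_\perp^2+y_\parallel^2=S_0-g_\parallel^2-y_\perp^2-k_S-2r\,\mathrm{Re}\,g_1,\\
Q&\equiv2g_\perp y_\parallel=D_0+2g_\parallel y_\perp-k_D+2r\,\mathrm{Im}\,y_1.
\end{aligned} \tag{4.9}
$$

Solving for $y_\parallel^2$ gives

$$
|y_0|^2=\frac{D_{-1}^2}{4r^2}+\frac{P\mp\sqrt{P^2-Q^2}}{2}, \tag{4.10}
$$

with the upper sign if $|y_\parallel|\le|g_\perp|$.

The first term is a lower bound on $|y_0|^2$ for any strong phase and any $C_{10}$. The second needs $|C_{10}|$ and the slopes, but it is quadratic in $y_\parallel$. This dependence therefore vanishes to first order at a relative strong phase of $\pm\pi/2$.

The peak term cancels in $D$. For a charge-symmetric detector response, so do its resolution and radiative tails. The coefficient $D_{-1}$ is the analogue of the peak-antisymmetric asymmetry of Ref. [13].

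**Binned data.** For an average $\langle\cdot\rangle$ with any non-negative weight, Eq. (3.2) and the Cauchy–Schwarz inequality give

$$
\langle D-k_D\rangle^2\le4\langle Y\rangle\,\langle S-k_S-Y\rangle.
$$

This does not require Condition H. Taking $\phi=\beta$ and maximising $|\langle D\rangle|/\langle S\rangle$ over $\langle S\rangle$ yields

$$
|A_{CP}|\le\sqrt{\frac{\langle Y\rangle}{\langle Y\rangle+\langle w\rangle|C_{10}|^2}} \tag{4.11}
$$

for arbitrary $h_c$. For example, a real $C_9$ with $|C_9+c_7-h_u|\le4.5$, together with $\sin\beta=0.38$, $|C_{10}|=4.3$ and $w=1$, gives $|A_{CP}|\le0.37$. This can be tested in the bins of Ref. [8] above the light resonances.

### 4.3 Sensitivity to new physics

We estimate the statistical precision of the two resonance solutions analytically. These estimates use the local forms of Section 4.2 with $\zeta=w=1$, and they neglect backgrounds and resolution.

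Let the event density of each charge be $nR_\mp/2$, with $R_\mp\simeq32$ off resonance. We quote results for $n=20\ \mathrm{GeV}^{-2}$, which is 640 continuum decays per $\mathrm{GeV}^2$. Scaling the yield of Ref. [21] to $300\ \mathrm{fb}^{-1}$ by luminosity alone gives about 500.

**The $\rho$ region.** We consider an isolated pole with $\gamma=0.115\ \mathrm{GeV}^2$ and omit the $\omega$. Our benchmark has $y=3.6$, $k+y^2=32$ and $\eta\equiv r/\gamma=2y$, which roughly reproduces the resonant branching fraction of $4\times10^{-10}$ [22]. It also has $g_0=0$, motivated by $\cos\alpha\simeq0$. All six real parameters are treated as unknown.

To first order about this point, the even parts of the spectra are $K_\mp+H_\mp L$, where $L=\gamma^2/(x^2+\gamma^2)$ and

$$
K_\mp=k+(\mathrm{Im}\,g_0\pm y)^2,\qquad H_\mp=\eta^2+2\eta\,(\mathrm{Im}\,g_0\pm y). \tag{4.12}
$$

The parameters $\mathrm{Re}\,g_0$ and $\arg r$ enter only the odd parts, and they decouple in a symmetric window. Differentiating Eq. (4.12) gives

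$$
\delta y=\frac{\delta K_--\delta K_++\frac12\delta H_--\frac32\delta H_+}{4\eta},\qquad
\delta k=\frac{\delta K_-+\delta K_+}{2}-2y\,\delta y. \tag{4.13}
$$

For each charge, the Fisher matrix of $(K,H)$ has entries $(n/2)\int dx\,L^{i+j}/(K+HL)$ with $i,j\in\{0,1\}$. These integrals are elementary. For $|x|\le4.5\gamma$, the inverse matrices are

$$
\Sigma_-\simeq\frac2n\begin{pmatrix}95.6&-215\\-215&1050\end{pmatrix},\qquad
\Sigma_+\simeq\frac2n\begin{pmatrix}64.4&-111\\-111&370\end{pmatrix}, \tag{4.14}
$$

with $n$ in $\mathrm{GeV}^{-2}$. Hence $\sigma^2(y)\simeq1.70/n$ and $\sigma^2(k)\simeq123/n$.

**The $J/\psi$ sidebands.** Take $r$ from the peak yield. Weight each $B^\mp$ event by $\pm W(x)$, with $W$ odd. The sum of the weights has mean $n\int WD\,dx$ and variance $n\int W^2S\,dx$. Only the even part of $S$, approximately $S_0+r^2/x^2$, enters the variance.

We require the mean to equal $y_\perp$ for any $D_{-1}$ and $D_1$, and we neglect higher odd terms. The variance is then smallest when $W$ is a combination of $1/x$ and $x$, divided by $S_0+r^2/x^2$. With $x_*=r/\sqrt{S_0}$ and sidebands $\tau_1\le|x|/x_*\le\tau_2$, this gives

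$$
\frac{1}{\sigma^2(y_\perp)}=8nx_*\left(I_0-\frac{I_1^2}{I_2}\right),\qquad
I_l=\int_{\tau_1}^{\tau_2}\frac{\tau^{2l}\,d\tau}{1+\tau^2}. \tag{4.15}
$$

The second term is absent if $D_1$ is known.

The scale $x_*$ follows from $x_*^2=\gamma\,\mathcal B_\psi/(\pi\,d\mathcal B/ds)$. The values $\gamma=2.9\times10^{-4}\ \mathrm{GeV}^2$ and $\mathcal B_\psi=2.3\times10^{-6}$ for the resonant decay [22], with a continuum $d\mathcal B/ds\simeq0.8\times10^{-9}\ \mathrm{GeV}^{-2}$, give $x_*\simeq0.5\ \mathrm{GeV}^2$. We take $\tau_1=1$, about 80 MeV from the peak, and $\tau_2=4$. Then $(I_0,I_1,I_2)=(0.540,\,2.460,\,18.54)$.

Table 2 collects the results. Its last two rows assume a relative strong phase of $\pm\pi/2$, as in the first measurement of the kaon mode [23]. This is only a benchmark, since the phase is unmeasured in the pion mode.

| Region | Quantity | Uncertainty at $n=20\ \mathrm{GeV}^{-2}$ |
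|---|---|---|
| $\rho$ | $y$, approximately $\mathrm{Re}\,C_9$ up to an offset | 0.29 |
| $\rho$ | $\lvert C_{10}\rvert$ | 0.28 |
| $J/\psi$ | $y_\perp$ | 0.24 (0.15) |
| both | $\mathrm{Im}\,C_9$ | 0.29 (0.20) |
| $J/\psi$ | real $C_9$, free of $h_c$ | 0.64 (0.40) |

**Table 2.** Asymptotic statistical uncertainties in the idealised benchmarks. Values in brackets assume that $D_1$ is known.

Errors on $c_7$ and $h_{p'}$ must be added through Eq. (3.8). An error on the weak phase propagates through $\partial y/\partial\phi=g$. For $|g_0|\simeq3.3$ at the $J/\psi$, each degree shifts a real $C_9$ by about 0.15. This phase can be constrained by the mixing-induced asymmetry of $B^0\to J/\psi\pi^0$, using isospin and neglecting annihilation.

## 5 Summary and Conclusions

We have proved that, under Condition H, the $B^+$ and $B^-$ dimuon spectra in a window containing a threshold determine $|C_{10}|$ and the modulus of the $CP$-odd amplitude for an arbitrary causal resonant amplitude. Their ratio is measured independently of $f_+$. Two windows give the complex $C_9$, up to discrete ambiguities and penguin effects, without a calculation of the resonating flavour in either. The three short-distance parameters of Ref. [9] can thus be obtained without its lineshapes, continuum models or dispersive extrapolation. When the sign changes of Theorem 2 are present, this freedom costs at most a logarithmic factor in the convergence rate.

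The results have three limitations. Condition H is exact near an isolated threshold but only approximate across a wide window. The stability bound is asymptotic, and we have not determined the sample size at which it becomes accurate. Finally, Table 2 contains idealised analytic estimates. We have performed no pseudo-experiments and do not claim intervals narrower than those of a model-dependent fit.

The most useful external inputs for the method are the weak phases of $B\to J/\psi\pi$ and $B\to\rho\pi$, and a precise calculation of $h_u$ in the charmonium region. With these, the decay can test whether a shift of $C_9$ in $b\to d$ transitions is of short-distance origin or comes from the charm loop.
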